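# Twistor spaces and nonlinear deformations of half-integrable para-Hermitian structures

Claude

*Autonomous unpublished manuscript*

## Abstract

A half-integrable para-Hermitian structure on a 4-manifold is known to have infinitesimal deformations precisely when its spinor is a repeated principal spinor of the Weyl tensor. We solve the local nonlinear deformation problem for analytic metrics of any even dimension and signature. The solution is a Kerr theorem without curvature hypotheses, in which twistor space may be singular and non-reduced. In four dimensions, a nonzero infinitesimal deformation extends to order $k$ if and only if $k$ is smaller than the multiplicity of the principal spinor.

Our main result determines which spaces of twistors through a point can occur, uniformly over an open set, when the dimension is free. In split signature every real projective scheme occurs. In Riemannian or Lorentz signature, a real projective scheme occurs if and only if it has no real points. We also construct Ricci-flat split metrics whose first obstruction has order exponential in the dimension.

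## 1 Introduction

The para-Hermitian formulation of double field theory and twistor theory share a basic object: a submanifold of half the dimension on which the metric vanishes. Araneda [1] developed this relationship for 4-manifolds of any signature. In that work a foliation by such surfaces is an involutive eigenbundle of a possibly complex para-Hermitian structure, and it is represented by a shear-free spinor $\beta^A$. To first order in $\varepsilon$, the spinor $\beta^A+\varepsilon\alpha^A$ is shear-free when $\mathcal C_{A'}\varepsilon=0$, for a certain weighted derivative $\mathcal C_{A'}$. This equation has nonzero solutions exactly when $\beta^A$ is a repeated principal spinor.

Two questions remain. What are the solutions of the full nonlinear equation, in four dimensions and in the higher dimensions used in double field theory? And what can the resulting spaces look like?

For conformally flat metrics the answer is the Kerr theorem [2, §7.4], extended to all even dimensions by Hughston and Mason [3]. For curved 4-manifolds, the leaf space of a shear-free congruence was studied by Bailey [4] and in [5]. To our knowledge, the idea of using a formal neighbourhood of this leaf space in place of the missing ambient twistor space is Bailey's.

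In higher dimensions, the zero set of the Weyl tensor in the bundle of null planes gives a necessary condition for integrability [6, 7, 8], and Taghavi-Chabert [9] gave sufficient conditions of Goldberg–Sachs type. Many examples are known. They include the $2^n$ foliations associated with a conformal Killing–Yano tensor in dimension $2n$ [10], Joyce's manifolds with many complex structures [11], and the orthogonal complex structures on flat tori [12, 13]. We know of no earlier description of the spaces that can occur for general metrics.

### Main results

At each point $x$ of an analytic $2n$-manifold with a metric we define a projective scheme $Y_x$. Its points are the germs of totally null $n$-dimensional submanifolds through $x$.

Theorem 3.1 shows that these schemes control the nonlinear problem. A family of null foliations is the same thing as a family of sections $x\mapsto N_x\in Y_x$ along an $n$-dimensional transversal, with no differential equation left to solve. Theorem 3.3 deduces the exact order of obstruction in four dimensions. Its first-order case is the result of [1].

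Our main result is Theorem 5.1. It says that every real projective scheme $X$ is isomorphic to $Y_x$, for all $x$ in an open set, for some polynomial metric of split signature. In Riemannian and Lorentz signature the same holds if and only if $X$ has no real points. The isomorphism is exact: there are no extra components or smooth factors, and nilpotents are included. By comparison, each chirality of a 4-manifold contributes, at a generic point, either $\mathbb{CP}^1$ or a scheme of length at most four.

Three further results follow from the construction:

* For every $k$ there is a Riemannian metric with exactly $2k$ orthogonal complex structures.
* For every $j\ge1$ there is a Ricci-flat split metric in dimension $4j+4$ with a deformation first obstructed at order $2^j$.
* For every $m$ there is a split metric in dimension $6m$ with exactly $m!$ null foliations.

Statements of this kind follow the pattern of Vakil's "Murphy's law" [14] and of Reineke's theorem on quiver Grassmannians [15]. From the latter we borrow the idea of encoding equations as incidence conditions on subspaces. The additional difficulty here is that we must control all solutions of a nonlinear system of partial differential equations.

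### Conventions and overview

Throughout, $n\ge2$. Metrics are real-analytic and are extended holomorphically to a complexification, which we also call $M$. Complex spaces and schemes may be non-reduced, and an *Artin ring* is a finite-dimensional local $\mathbb C$-algebra. We identify quadratic forms with their polarizations. We write $\mathrm{OG}(q)$ for the scheme of maximal null subspaces of a non-degenerate form $q$, including both chiralities. Over a ring, "subspace" means direct summand.

Section 2 fixes the setting and Section 3 treats deformations. Section 4 constructs metrics whose null submanifolds are prescribed by algebraic data, and Section 5 uses them to prove the main result. Section 6 concludes, and Appendix A collects the facts on Clifford modules that we need.

## 2 Background

### 2.1 Para-Hermitian and null structures

An almost para-Hermitian structure in the sense of [1] is a splitting $L\oplus\tilde L$ of the complexified tangent bundle into null subbundles of rank $n$. It is half-integrable when one of them, say $L$, is involutive. A null complement $\tilde L$ always exists locally. The deformations studied in [1] keep $\tilde L$ fixed and replace $L$ by the graph of a skew map $B:L\to\tilde L$. The problem therefore concerns $L$ alone.

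**Definition 2.1.** A *twistor* is a totally null $n$-dimensional submanifold of $M$. A *null structure* is an involutive null distribution of rank $n$.

A *family* of null structures over a complex space $P$ is a null subbundle of rank $n$ of the pull-back of $TM$ to $M\times P$, closed under the Lie bracket along $M$. A *deformation of order $k$* of $L$ is a family over $\operatorname{Spec}\mathbb C[t]/(t^{k+1})$ that reduces to $L$ at $t=0$.

In Riemannian signature, null structures correspond to orthogonal complex structures by $L=T^{0,1}M$. The next lemma is standard; see for example [9].

**Lemma 2.2.** *A null distribution $L$ of rank $n$ is involutive if and only if $\nabla_uv\in L$ for all sections $u,v$ of $L$.*

*Proof.* The tensor $g(\nabla_uv,w)$ on $L$ is skew in $v,w$. Since $L=L^\perp$, it is symmetric in $u,v$ exactly when $L$ is involutive. A tensor with both symmetries vanishes. ∎

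The same proof applies to families, to smooth complex distributions, and to the tangent bundle of a single twistor.

### 2.2 The bundle of null planes

Let $\pi:\mathcal Z\to M$ be the bundle with fibres $\mathrm{OG}(g_x)$, and let $\mathcal N\subset\pi^*TM$ be the tautological bundle. The vertical tangent bundle of $\mathcal Z$ is $\wedge^2\mathcal N^*$. Given a local frame $e_1,\dots,e_n$ of $\mathcal N$, let $D_i$ be the horizontal lift of $e_i$. These vector fields span the *twistor distribution* $\mathcal D$.

The pulled-back Levi-Civita connection preserves $\mathcal N$ in horizontal directions. Hence, for every covariant tensor $T$ on $M$,

$$
D_i\big(T(e_{j_1},\dots,e_{j_p})\big)\equiv(\nabla T)(e_i,e_{j_1},\dots,e_{j_p})\tag{2.1}
$$

modulo the components of $T|_{\mathcal N}$. The connection is torsion-free, so $\pi_*[D_i,D_j]=\nabla_{D_i}e_j-\nabla_{D_j}e_i$ lies in $\mathcal N$. The vertical part of the bracket is given by the curvature $R$. Thus

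$$
[D_i,D_j]\equiv V_{ij}\pmod{\mathcal D},\tag{2.2}
$$

where $V_{ij}$ is vertical and has components $R(e_i,e_j,e_k,e_l)$, up to a conventional sign.

A family of null distributions is a map $s:M\times P\to\mathcal Z$ over $M$. It has the frame $\xi_i=s^*e_i$, and the vertical part of $s_*\xi_i$ has components $g(\nabla_{\xi_i}\xi_j,\xi_k)$. By Lemma 2.2, the family is involutive if and only if

$$
\xi_i(s^*f)=s^*(D_if)\quad\text{for all local functions } f \text{ on }\mathcal Z.\tag{2.3}
$$

**Definition 2.3.** Let $\mathcal I$ be the ideal sheaf generated by the components of $(\nabla^kR)|_{\mathcal N}$ for all $k\ge0$, with every argument taken in $\mathcal N$. We denote the corresponding closed subspace by $\mathcal Y\subset\mathcal Z$, and its fibre over $x$ by $Y_x$. We call $Y_x$ the *space of twistor planes* at $x$.

Increasing chains of coherent ideals are locally stationary, so $\mathcal I$ is coherent. By (2.1), it is the smallest $\mathcal D$-stable ideal containing the components of $R|_{\mathcal N}$. At a real point $x$, the scheme $Y_x$ is projective and defined over $\mathbb R$. The definition is modelled on Cartan's classical criterion for the existence of totally geodesic submanifolds.

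## 3 Twistor spaces and deformations

### 3.1 A Kerr theorem for arbitrary metrics

Fix $z=(x,N)\in\mathcal Y$. Choose functions $u^1,\dots,u^n$ that vanish at $x$ and have independent differentials on $N$, and put $\Sigma=\{u=0\}$. The local *twistor space* $\mathcal T$ is the germ of $\mathcal Y\cap\pi^{-1}(\Sigma)$ at $z$.

**Theorem 3.1.**

1. *There is an isomorphism of germs $(\mathbb C^n,0)\times\mathcal T\cong(\mathcal Y,z)$ under which $\mathcal D$ is the tangent bundle of the first factor.*
2. *Let $(P,0)$ be a germ of a complex space. Restriction to $\Sigma$ is a bijection from germs of families of null structures over $P$ with value $N$ at $(x,0)$ to germs of maps $\sigma:\Sigma\times P\to\mathcal T$ over $\Sigma$.*

*Proof.* Normalize the frame by $D_iu^j=\delta_i^j$. Applying (2.2) to the functions $u^k$ gives $[D_i,D_j]=V_{ij}$, whose coefficients lie in $\mathcal I$. The $D_i$ preserve $\mathcal I$, so they induce commuting derivations of $\mathcal O_{\mathcal Y}$.

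Their flows also preserve $\mathcal I$, because a set of generators satisfies a linear differential equation along each flow. The local biholomorphism

$$
\Phi:\mathbb C^n\times\pi^{-1}(\Sigma)\to\mathcal Z,\qquad \Phi(\tau,p)=\exp(\tau^1D_1)\cdots\exp(\tau^nD_n)\,p,
$$

therefore identifies $\mathbb C^n\times\mathcal T$ with $\mathcal Y$. Since the $D_i$ commute on $\mathcal Y$, it takes $\partial/\partial\tau^i$ to $D_i$ there. This proves the first item.

Given $\sigma$, define $\Theta:\mathbb C^n\times\Sigma\times P\to\mathcal Y$ by $\Theta=\Phi(\tau,\sigma)$. In multi-index notation,

$$
\Theta^*f=\sum_I\frac{\tau^I}{I!}\,\sigma^*(D^If).\tag{3.1}
$$

Let $H=(\pi\circ\Theta,\mathrm{pr}_P)$, a map to $M\times P$. It is the inclusion at $\tau=0$ and satisfies $H^*u^i=\tau^i$. By the inverse function theorem with parameters, it is an isomorphism of germs.

Put $s=\Theta\circ H^{-1}$. The fields $\xi_i=s^*e_i$ are the images of $\partial/\partial\tau^i$ under $H$, so they commute. Hence $s$ is a family of null structures extending $\sigma$.

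Conversely, let $s$ be a family of null structures $L$. Lemma 2.2 gives $R(\xi_i,\xi_j)\xi_k\in L$, so $s^*$ annihilates the components of $R|_{\mathcal N}$. The kernel of $s^*$ is $\mathcal D$-stable by (2.3), so it contains $\mathcal I$. Thus $s$ restricts to a map $\sigma$ into $\mathcal T$.

The $\xi_i$ commute, since their brackets lie in $L$ and annihilate the $u^j$. Let $H'$ be their joint flow starting from $\Sigma\times P$. By (2.3), the Taylor series of $(s\circ H')^*f$ in $\tau$ is (3.1). Hence $s\circ H'=\Theta$, which gives $H'=H$ and $s=\Theta\circ H^{-1}$. ∎

**Corollary 3.2.** *Let $A$ be an Artin ring and $N$ an $A$-valued point of $Y_x$. There is a map $\varphi:(\mathbb C^n,0)\times\operatorname{Spec}A\to M$ with $\varphi(0)=x$, tangent space $N$ at $0$, and $\varphi^*g=0$ along $\mathbb C^n$. The complex points of $Y_x$ correspond bijectively to germs of twistors through $x$.*

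*Proof.* Take $\varphi=\pi\circ\Phi(\,\cdot\,,N)$. Conversely, by Lemma 2.2 the tangent planes of a twistor form an integral manifold of $\mathcal D$. By the argument above it lies in $\mathcal Y$, so it is one of the leaves in Theorem 3.1. ∎

### 3.2 The order of obstruction in four dimensions

Let $\beta^A$ be a shear-free spinor field on a connected 4-manifold, and complete it locally to a dyad $(\beta^A,\alpha^A)$. The spinors $\beta^A_\varepsilon=\beta^A+\varepsilon\alpha^A$ define a fibre coordinate $\varepsilon$ on $\mathcal Z$. Up to a unit, the only component of $R|_{\mathcal N}$ is

$$
p(\varepsilon)=\Psi_{ABCD}\beta^A_\varepsilon\beta^B_\varepsilon\beta^C_\varepsilon\beta^D_\varepsilon=4\Psi_1\varepsilon+6\Psi_2\varepsilon^2+4\Psi_3\varepsilon^3+\Psi_4\varepsilon^4 .
$$

Let $m$ be the least index with $\Psi_m\not\equiv0$, and put $m=\infty$ if there is none. Thus $m$ is the generic multiplicity of $\beta^A$ as a principal spinor.

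**Theorem 3.3.** *The following hold for germs at any point.*

1. *For $k<m$, deformations of order $k$ correspond bijectively to arbitrary holomorphic data $\varepsilon|_\Sigma=t\varepsilon_1+\dots+t^k\varepsilon_k$.*
2. *If $m<\infty$, every deformation of order $m$ has vanishing first-order term.*
3. *At points where $\Psi_m\neq0$, one has $\mathcal T\cong\Sigma\times\operatorname{Spec}\mathbb C[\varepsilon]/(\varepsilon^m)$.*

*Proof.* Equation (2.3) for the section $\varepsilon=0$ gives $D_i\varepsilon\in(\varepsilon)$. The ideal $(\varepsilon^m)$, read as zero if $m=\infty$, is therefore $\mathcal D$-stable. It contains $p$, so

$$
(p)\subset\mathcal I\subset(\varepsilon^m).
$$

The first item follows from Theorem 3.1 and the second inclusion. A deformation of order $m$ annihilates $p$. The coefficient of $t^m$ then gives $\Psi_m\varepsilon_1^m=0$, so $\varepsilon_1=0$. Where $\Psi_m\ne0$, the three ideals coincide near $\varepsilon=0$. ∎

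**Remark 3.4.** For the repeated spinor of a type II or type D metric, such as Kerr, every nonzero infinitesimal deformation found in [1] is obstructed at second order. For type III the obstruction appears at third order, and for type N at fourth order.

## 4 Metrics with prescribed twistors

Prescribing $Y_x$ at a single point says little about foliations. We need to prescribe it throughout an open set. We do so by starting from a left-invariant metric on a nilpotent group, and adding terms that keep the wanted twistors and destroy all others. Perturbations were used to destroy totally geodesic submanifolds in [16]; here a whole scheme of them must survive.

### 4.1 The algebraic data

Fix the following real data:

* a vector space $E=\mathfrak v\oplus\mathfrak z$ of dimension $2n$, with projection $\Pi$ onto $\mathfrak z$;
* a non-degenerate quadratic form $q_0$ on $E$ for which $\mathfrak v\perp\mathfrak z$;
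* a skew bilinear map $c:\mathfrak v\times\mathfrak v\to\mathfrak z$, extended by zero to $E\times E$;
* quadratic forms $q_1,\dots,q_r$ on $E$ whose span contains $q_0(\Pi\,\cdot,\cdot)$;
* a subspace $W\subset E^*$ of dimension $\rho\geq 2$.

Define the closed subscheme

$$
\mathfrak X=\{N\in\mathrm{OG}(q_0)\;:\;q_a|_N=0\text{ for all }a,\quad c(N,N)\subset N\}.\tag{4.1}
$$

Let $\mathrm{OG}^\circ\subset\mathrm{OG}(q_0)$ be the open set where the restriction $W_{\mathbb C}\to N^*$ has rank at least two. If $W=E^*$, it is all of $\mathrm{OG}(q_0)$.

On the manifold $E$ consider the $E$-valued coframe

$$
\theta=dx+\tfrac12c(x,dx),\qquad d\theta(u,v)=c(\theta u,\theta v).\tag{4.2}
$$

We use $\theta$ to identify every tangent space with $E$.

**Proposition 4.1.** *There are real polynomials $f_a$ in the linear functions belonging to $W$, with $f_a(0)=0$, such that the metric*

$$
g=q_0(\theta,\theta)+\sum_{a=1}^rf_a\,q_a(\theta,\theta)\tag{4.3}
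$$

*satisfies $\mathcal Y=M\times\mathfrak X$ near every point of $\{0\}\times\mathrm{OG}^\circ$, with $\mathcal D$ tangent to the first factor. If $W=E^*$, then $\mathcal Y|_U=U\times\mathfrak X$ for a neighbourhood $U$ of $0$.*

### 4.2 Two lemmas

Let $A$ be an Artin ring. We write $O(d)$ for power series in $u^1,\dots,u^n$ over $A$ with no terms of degree less than $d$.

Let $N\subset E\otimes A$ be a maximal null subspace with basis $e_i$, and fix a complement $N'$. We call $\varphi$ a *graph over $N$* if $\varphi(u)=\sum u^ie_i+y(u)$, where $y=O(2)$ takes values in $N'$.

**Lemma 4.2.** *Let $g$ be a metric equal to $q_0$ at the origin, and let $\varphi,\varphi'$ be graphs over $N$. Suppose that $\varphi'^*g=0$ and $\varphi^*g=h+O(p+1)$, where the components of $h$ are homogeneous of degree $p\ge1$. Then $\varphi'-\varphi=O(p+1)$, and for all $i,j$*

$$
\partial_1^2h_{ij}+\partial_i\partial_jh_{11}-\partial_1\partial_ih_{1j}-\partial_1\partial_jh_{1i}=0.\tag{4.4}
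$$

*Proof.* Put $\delta=\varphi'-\varphi$ and $\delta_i=q_0(e_i,\delta)$. The $\delta_i$ determine $\delta$, because $q_0$ pairs $N$ perfectly with $N'$. If $\delta=O(d)$ with $d\ge2$, then

$$
(\varphi'^*g-\varphi^*g)_{ij}=\partial_i\delta_j+\partial_j\delta_i+O(d).
$$

If $d\le p$, the part of $\delta$ of degree $d$ therefore satisfies $\partial_i\delta_j+\partial_j\delta_i=0$. Its second derivatives $\partial_k\partial_i\delta_j$ are symmetric in $k,i$ and skew in $i,j$, so they vanish. As $d\geq2$, this part is zero.

By induction, $\delta=O(p+1)$. Taking $d=p+1$ shows that $h_{ij}=\partial_iv_j+\partial_jv_i$ for some polynomials $v_i$. Substitution gives (4.4), which is Saint-Venant's compatibility condition. ∎

Choose a set $\Lambda$ of $2\rho-1$ elements of $W$, any $\rho$ of which form a basis.

**Lemma 4.3.** *Let $N$ be an $A$-valued point of $\mathrm{OG}^\circ$ and $C$ a quadratic form on $N$. Suppose that $C$ vanishes on $\ker(\ell|_N)$ for every $\ell\in\Lambda$ whose restriction to $N$ is nonzero modulo the maximal ideal. Then $C=0$.*

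*Proof.* First let $A=\mathbb C$. The preimage in $W_{\mathbb C}$ of a line in $N^*$ is a proper subspace, so it contains at most $\rho-1$ elements of $\Lambda$. Hence some $\ell_1,\ell_2,\ell_3\in\Lambda$ have pairwise independent restrictions to $N$. A quadratic polynomial divisible by all three restrictions is zero.

For general $A$, choose the $\ell_i$ in this way for the reduction of $N$. The restriction map

$$
S^2N^*\to\bigoplus_{i=1}^3S^2(\ker\ell_i|_N)^*
$$

is a map of free modules that is injective modulo the maximal ideal. It is therefore injective. ∎

### 4.3 Proof of Proposition 4.1

For every metric of the form (4.3), the distributions $\theta^{-1}(N)$ with $N\in\mathfrak X$ are null. By (4.2) they form an involutive family over $\mathfrak X$. The proof of Theorem 3.1 gives

$$
M\times\mathfrak X\subset\mathcal Y,\tag{4.5}
$$

and $\mathcal D$ is tangent to the first factor by (2.3). We must choose the $f_a$ so that equality holds.

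*Step 1: the metric.* List the pairs $(\ell,q_a)$ with $\ell\in\Lambda$ and $a\ge1$, each pair twice. Start from $g_0=q_0(\theta,\theta)$. If $(\ell,q_a)$ is the $\nu$-th entry of the list, put

$$
g_\nu=g_{\nu-1}+\ell^{\,k_\nu}q_a(\theta,\theta).
$$

The exponents $3\le k_1<k_2<\cdots$ are chosen successively. Since $\mathrm{OG}(q_0)$ is Noetherian, $Y_0(g_{\nu-1})$ is cut out by the tensors $\nabla^jR$ at the origin with $j$ at most some $j_0$. These tensors depend only on the $(j_0+2)$-jet of the metric. Taking $k_\nu>j_0+2$ leaves them unchanged, so

$$
Y_0(g_\nu)\subset Y_0(g_{\nu-1})\tag{4.6}
$$

as schemes. Let $g$ be the last metric in the sequence.

*Step 2: the quadratic equations.* Let $N$ be an $A$-valued point of $Y_0(g)\cap\mathrm{OG}^\circ$. By (4.6) and Corollary 3.2, after reparametrization there are graphs $\varphi_\nu$ over $N$ with $\varphi_\nu^*g_\nu=0$. Then

$$
\varphi_{\nu-1}^*g_\nu=(\ell\circ\varphi_{\nu-1})^{k_\nu}\,\varphi_{\nu-1}^*\big(q_a(\theta,\theta)\big).\tag{4.7}
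$$

Lemma 4.2 gives $\varphi_\nu-\varphi_{\nu-1}=O(4)$. Fix $a\ge1$ and write

$$
\varphi_\nu^*\big(q_a(\theta,\theta)\big)_{ij}=C_{ij}+\sum_lu^lT_{l,ij}+O(2).
$$

The coefficients $C$ and $T$ are independent of $\nu$. We show that both vanish.

Let $\ell\in\Lambda$ have nonzero restriction to $N$ modulo the maximal ideal, and choose the basis of $N$ so that $\ell|_N=u^1$. Let $k$ be either of the two exponents attached to $(\ell,q_a)$.

The part of (4.7) of degree $k$ is $h=(u^1)^kC$. Equation (4.4) gives $C_{ij}=0$ for $i,j\ge2$, so $C$ vanishes on $\ker(\ell|_N)$. This holds for every such $\ell$, and Lemma 4.3 gives $C=0$.

Now (4.7) is $O(k+1)$, and its part of degree $k+1$ is $h_{ij}=(u^1)^k\sum_lu^lT_{l,ij}$. For $i,j\ge2$, equation (4.4) reads

$$
k(k-1)(u^1)^{k-2}\sum_{l\ge2}u^lT_{l,ij}+k(u^1)^{k-1}\big[(k+1)T_{1,ij}-T_{i,1j}-T_{j,1i}\big]=0 .
$$

Thus $T_{l,ij}=0$ for $l\ge2$. The bracket vanishes for two different values of $k$, so $T_{1,ij}=0$ as well. For each $v\in N$, the form $\sum v^lT_{l,ij}$ therefore vanishes on $\ker(\ell|_N)$. Lemma 4.3 gives $T=0$.

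*Step 3: the bracket condition.* Put $\eta_i=\theta(\partial_i\varphi_0)$, and let $\tilde N$ be the span of the $\eta_i$ over $A[u]/(u)^2$. Since $\varphi_0^*g_0=0$, this is a maximal null subspace for $q_0$. By Step 2 it is also null for $q_0(\Pi\,\cdot,\cdot)$. Hence $\Pi\tilde N\subset\tilde N^\perp=\tilde N$.

In particular $N=N_{\mathfrak v}\oplus N_{\mathfrak z}$, and we choose the basis $e_i=\eta_i(0)$ adapted to this splitting. Write

$$
\Pi\eta_j=\sum_l\mu_j^l(u)\,\eta_l+O(2).
$$

If $e_j\in N_{\mathfrak v}$, then $\mu^l_j(0)=0$, and so $\Pi\,\partial_i\eta_j(0)\in N$. For $e_i,e_j\in N_{\mathfrak v}$, equation (4.2) now gives

$$
c(e_i,e_j)=\Pi\,(\partial_i\eta_j-\partial_j\eta_i)(0)\in N .
$$

Thus $N$ is a point of $\mathfrak X$. Since $A$ was arbitrary, this and (4.5) show that $Y_0$ and $\mathfrak X$ agree as subschemes of $\mathrm{OG}^\circ$.

*Step 4: nearby fibres.* Consider the exact sequence

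$$
0\to\mathcal J\to\mathcal O_{\mathcal Y}\to\mathcal O_{M\times\mathfrak X}\to0 .
$$

Its last term is flat over $M$, so it remains exact on restriction to the fibre over $0$. By Step 3, $\mathcal J/\mathfrak m_0\mathcal J$ vanishes along $\mathrm{OG}^\circ$, where $\mathfrak m_0$ is the ideal of the origin. Nakayama's lemma shows that $\mathcal J$ vanishes near each point of $\{0\}\times\mathrm{OG}^\circ$.

If $W=E^*$, the support of $\mathcal J$ misses the whole fibre over $0$. Since $\pi$ is proper, it misses $\pi^{-1}(U)$ for some neighbourhood $U$ of $0$. ∎

## 5 Spaces of twistor planes

### 5.1 The main theorem

We say that a metric on $U$ *realizes* a projective $\mathbb R$-scheme $X$ if there is an isomorphism $\mathcal Y\cong U\times X$ over $U$, compatible with the real structures, under which $\mathcal D$ is tangent to the first factor.

In that case $Y_x\cong X$ at every real point $x$. By Theorem 3.1, germs of null structures transverse to $\Sigma$ are then the same as germs of holomorphic maps from $\Sigma$ to the corresponding open subset of $X$. The same holds for families.

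**Theorem 5.1.** *Let $X$ be a projective scheme over $\mathbb R$.*

1. *For some $n$, $X$ is realized by a polynomial metric of signature $(n,n)$ on an open subset of $\mathbb R^{2n}$.*
2. *Fix $\nu\ge0$. Then $X$ is realized by a metric of signature $(2n-\nu,\nu)$, for some $n>\nu$, if and only if $X$ has no real points. The metric can be taken to be polynomial.*

Necessity in the second item is immediate, since a real point of $Y_x$ is a real null subspace of dimension $n>\nu$. For existence we express $X$ in the form (4.1). The first step is to put its equations in a suitable form.

**Lemma 5.2.** *There are a real quadratic space $(V,q)$ of dimension divisible by $8$ and maps $G_0=1,G_1,\dots,G_s\in\mathrm{GL}(V)$ such that*

$$
X\cong\{[v]\in\mathbb P(V)\;:\;q(G_av)=0,\ a=0,\dots,s\}
$$

*as schemes. The form $q$ can be taken to be split. If $X$ has no real points, it can instead be taken to be positive definite.*

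*Proof.* Let $X$ be cut out in a projective space by forms $F_i$ of the same degree $e$. After a Veronese embedding of any degree $d\ge e$, it is cut out by quadrics and linear forms. A linear form can be replaced by its products with all the coordinates. So $X$ is cut out by quadrics, and this remains true when we add coordinates that vanish on $X$.

It is enough to find one quadric $q$ of the required type that vanishes on $X$. Indeed, if quadrics $p_a$ cut out $X$, then so do $q$ and the $q+\epsilon p_a$. For small $\epsilon>0$ these all have the signature of $q$, so they are of the form $q\circ G_a$.

For the split case, add coordinates so that $X\subset\mathbb P(F)$ with $\dim F$ divisible by $4$. Take $V=F\oplus F^*$ with its natural pairing.

Now suppose that $X$ has no real points. Then $f=\sum F_i^2$ is positive definite, and so is $f-\epsilon|x|^{2e}$ for small $\epsilon>0$. Reznick's theorem [17] states that a positive definite form becomes a sum of even powers of real linear forms after multiplication by $|x|^{2j}$, for $j$ large. With $d=e+j$, we obtain

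$$
|x|^{2j}f=\epsilon|x|^{2d}+(\text{a sum of squares of forms of degree } d).
$$

The form $|x|^{2d}$ is a combination, with positive coefficients, of the squares of all monomials of degree $d$. The right side is thus a positive definite quadric in the Veronese coordinates, and it vanishes on $X$. Finally, add coordinates to reach a multiple of $8$, and add their squares to this quadric. ∎

Let $S$ be the irreducible real Clifford module of $(V,q)$, with $\gamma(v)^2=q(v)$. By Appendix A, $S\otimes\mathbb C$ is irreducible, and $S$ carries a non-degenerate symmetric form $b$ for which every $\gamma(v)$ is self-adjoint. The form $b$ is positive definite when $q$ is, and split when $q$ is. Define $\kappa:S\times S\to V$ by

$$
q(\kappa(\psi,\chi),v)=b(\psi,\gamma(v)\chi).
$$

The subspaces $\gamma(v)S$, for $v$ null, form the classical spinor bundle on the quadric. The next lemma uses them to turn the equations of $X$ into incidence conditions.

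**Lemma 5.3.** *The map $[v]\mapsto(\gamma(G_av)S)_{a=0}^s$ is an isomorphism from $X$ onto the scheme of tuples $(N_0,\dots,N_s)\in\mathrm{OG}(b)^{s+1}$ satisfying*

$$
\gamma\big(G_a\kappa(\psi,\chi)\big)S\subset N_a\qquad\text{for all }\psi,\chi\in N_0\text{ and all }a.\tag{5.1}
$$

*Proof.* We work over a local $\mathbb C$-algebra, and call a vector *primitive* if it is nonzero modulo the maximal ideal.

Let $v$ be primitive and null, and choose $v'$ with $2q(v,v')=1$. Then

$$
\gamma(v)^2=0,\qquad\gamma(v)\gamma(v')+\gamma(v')\gamma(v)=1.
$$

It follows that $\operatorname{im}\gamma(v)=\ker\gamma(v)$, and that this module is the image of the idempotent $\gamma(v)\gamma(v')$. It is therefore a direct summand of half rank. It is null because $\gamma(v)$ is self-adjoint.

The identity $\gamma(v)\gamma(w)\gamma(v)=2q(v,w)\gamma(v)$ gives

$$
\kappa(\gamma(v)\psi,\gamma(v)\chi)=2\,b(\psi,\gamma(v)\chi)\,v .
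$$

Some coefficient $b(\psi,\gamma(v)\chi)$ is a unit, so the values of $\kappa$ on $\gamma(v)S$ span exactly the line of $v$. Hence the map in the statement is a well-defined morphism into the scheme (5.1), and it is injective on points over any local ring.

Conversely, suppose that $(N_a)$ satisfies (5.1). If $\kappa$ vanished on $N_0$ modulo the maximal ideal, the reduction $\bar N_0$ would satisfy $\gamma(w)\bar N_0\subset\bar N_0^\perp=\bar N_0$ for all $w$. This contradicts irreducibility. So some $v=\kappa(\psi,\chi)$, with $\psi,\chi\in N_0$, is primitive.

Since $N_a$ is null, (5.1) gives

$$
0=b\big(\gamma(G_av)\,\cdot,\gamma(G_av)\,\cdot\big)=q(G_av)\,b .
$$

Thus $[v]$ is a point of $X$. The inclusion $\gamma(G_av)S\subset N_a$ is between direct summands of equal rank, so it is an equality.

The morphism is therefore bijective on points over every Artin ring. Such a morphism of schemes of finite type is étale and bijective, hence an isomorphism. It is defined over $\mathbb R$. ∎

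We also need quadrics that force several copies of a space to carry the same null subspace.

**Lemma 5.4.** *Let $(S,b)$ be any non-degenerate quadratic space of even dimension. Let $E=\bigoplus_aS\otimes\mathbb R^{m_a}$, and let $q_0$ be the orthogonal sum of the copies of $b$. Consider all forms $b\otimes J$ on the individual summands, with $J$ a symmetric matrix. The subscheme of $\mathrm{OG}(q_0)$ on which they vanish is $\prod_a\mathrm{OG}(b)$, embedded by*

$$
(N_a)\mapsto\bigoplus_aN_a\otimes\mathbb R^{m_a}.
$$

*Proof.* Over any base ring, a maximal null subspace satisfies $N=N^\perp$. So it is null for $q_0(Q\,\cdot,\cdot)$, with $Q$ self-adjoint, if and only if $QN\subset N$.

The symmetric matrices generate the algebra $\bigoplus_a\mathrm{Mat}_{m_a}(\mathbb R)$. Its invariant subspaces are exactly those of the form $\bigoplus N_a\otimes\mathbb R^{m_a}$. Such a subspace is maximal null if and only if each $N_a$ is. ∎

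*Proof of Theorem 5.1.* Let $\zeta_1,\dots,\zeta_h$ be a basis of $S$. Put

$$
\mathfrak v=S\oplus S,\qquad\mathfrak z=\bigoplus_{a=0}^s\bigoplus_{i=1}^hS,
$$

and let $q_0$ be the orthogonal sum of the copies of $b$. Give the label $0$ to both copies of $S$ in $\mathfrak v$, and the label $a$ to the copy $(a,i)$ in $\mathfrak z$.

Group the copies by label, and let $q_1,\dots,q_r$ span the forms of Lemma 5.4. Their span contains $q_0(\Pi\,\cdot,\cdot)$. Define the $(a,i)$ component of $c$ by

$$
c\big((\psi,\chi),(\psi',\chi')\big)_{a,i}=\gamma\Big(G_a\big(\kappa(\psi,\chi')-\kappa(\psi',\chi)\big)\Big)\zeta_i .
$$

By Lemma 5.4, the quadratic equations in (4.1) say that $N$ is given by a tuple $(N_0,\dots,N_s)$. The condition $c(N,N)\subset N$ is then exactly (5.1). Lemma 5.3 gives $\mathfrak X\cong X$.

Proposition 4.1, with $W=E^*$, now gives a polynomial metric realizing $X$. It has the signature of $q_0$, which is split or positive definite according to the choice made in Lemma 5.2. This proves the first item, and the second for $\nu=0$.

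For $\nu>0$, add to $\mathfrak v$ an orthogonal sum of $\nu$ planes, each with a form $yz$, and extend $c$ by zero. For each plane add the forms $yz$ and $y^2$ to the list. The first makes $N$ invariant under the projection to that plane. The second selects one of the two reduced points of $\mathrm{OG}(yz)$. Thus $\mathfrak X$ is unchanged, and the metric has $\nu$ negative directions. ∎

**Corollary 5.5.**

1. *For every complex projective scheme $X_0$, there are Riemannian and Lorentzian metrics with $Y_x\cong X_0\sqcup\bar X_0$ over $\mathbb C$ at every point.*
2. *For every $k$, there is a Riemannian metric with exactly $2k$ smooth orthogonal complex structures on each nonempty connected open subset.*
3. *For every $m\geq2$, there are Riemannian and Lorentzian metrics with a null structure that has nonzero first-order deformations, all of which extend to order $m-1$ and none to order $m$.*

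*Proof.* Regarded as a scheme over $\mathbb R$, $X_0$ is projective, has no real points, and has complexification $X_0\sqcup\bar X_0$. This gives the first item.

For the second, let $X_0$ consist of $k$ points. By Lemma 2.2, the bundle $T^{0,1}$ of a smooth orthogonal complex structure annihilates every $\nabla^jR$, so it takes values in $\mathcal Y$. By continuity it is one of the $2k$ constant sections, and each of these is involutive.

For the third, take $X_0=\operatorname{Spec}\mathbb C[\varepsilon]/(\varepsilon^m)$. By Theorem 3.1, deformations of order $k$ are the data $\varepsilon=t\varepsilon_1+\dots+t^k\varepsilon_k$ on $\Sigma$ with $\varepsilon^m\equiv0$ modulo $t^{k+1}$. For $\varepsilon_1\neq0$ this holds exactly when $k<m$. ∎

**Example 5.6.** Let $S=\mathbb R^m\oplus\mathbb R^m$, with $b=\sum x_i^2-\sum y_i^2$ and the coordinatewise product. Take $\mathfrak v=S\oplus S$ and $\mathfrak z=S$, the forms of Lemma 5.4 for $S\otimes\mathbb R^3$, and

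$$
c\big((\psi,\chi),(\psi',\chi')\big)=\psi\chi'-\psi'\chi .
$$

The points of $\mathfrak X$ are the null $m$-dimensional subalgebras of $\mathbb C^{2m}$. Such a subalgebra has no nilpotents, so it is spanned by the indicator functions of $m$ disjoint nonempty sets of coordinates. It is null when each set contains equally many $x$'s and $y$'s. The sets therefore match the $x$'s with the $y$'s.

Proposition 4.1 gives a metric of signature $(3m,3m)$ with exactly $m!$ null structures. For $m\ge20$ this exceeds the number $2^n=2^{3m}$ found in [10]. In fact, no function exponential in the dimension bounds the number of null structures when that number is finite.

### 5.2 Ricci-flat metrics

In split signature, imposing the vacuum equations does not restrict the singularities of twistor space, up to a smooth factor.

**Theorem 5.7.** *Let $X\subset\mathbb P(F)$ be cut out by real quadrics $p_a$. There is a Ricci-flat polynomial metric of split signature and dimension $4\dim F$ with the following property. For each complex point $[v_0]$ of $X$, there is a point of $\mathcal Y$ near which*

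$$
\mathcal Y\cong M\times(X,[v_0])\times(\mathbb C,0),
$$

*with $\mathcal D$ tangent to the first factor.*

*Proof.* Put $K=F\oplus F$ and $E=K\oplus K^*$, with the natural pairing $q_0$. Take $\mathfrak z=0$, $c=0$, and let $W$ consist of the linear functions on $K$. As the $q_a$, take the following quadrics in $(\psi,\chi)\in K$: the minors $\psi_i\chi_j-\psi_j\chi_i$ and the forms $p_a(\psi)$.

With coordinates $x$ on $K$ and $y$ on $K^*$, Proposition 4.1 gives a metric

$$
g=2\,dx^idy_i+h_{ij}(x)\,dx^idx^j .
$$

Its only nonzero Christoffel symbols have an upper $y$ index and two lower $x$ indices, and they depend only on $x$. Every term in the coordinate formula for the Ricci tensor therefore vanishes.

Let $U_0=\mathbb Cv_0\oplus\mathbb Cv_0$ and $N_0=U_0\oplus\operatorname{Ann}U_0$. Then $N_0\in\mathfrak X\cap\mathrm{OG}^\circ$. It remains to compute the germ of $\mathfrak X$ at $N_0$.

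Let $N$ be a point of $\mathfrak X$ over an Artin ring $A$ that reduces to $N_0$, and let $U_A\subset K\otimes A$ be its projection. Choose a linear form $\lambda$ on $F_{\mathbb C}$ with $\lambda(v_0)=1$. Polarizing the minors and contracting with $\lambda$ gives

$$
\lambda(\psi)\chi'+\lambda(\psi')\chi-\lambda(\chi')\psi-\lambda(\chi)\psi'=0\tag{5.2}
$$

for all $(\psi,\chi),(\psi',\chi')\in U_A$.

The map $(\lambda,\lambda):U_A\to A^2$ is onto, by Nakayama's lemma. Let $(\psi_1,\chi_1)$ and $(\psi_2,\chi_2)$ be preimages of $(1,0)$ and $(0,1)$. Pairing each with itself in (5.2) gives $\chi_1=\psi_2=0$. Pairing them with a general element gives

$$
\chi=\lambda(\chi)\psi_1,\qquad\psi=\lambda(\psi)\chi_2 .
$$

In particular $\chi_2=\psi_1$; call this vector $v$. Then $U_A=Av\oplus Av$, and the remaining equations say that $p_a(v)=0$.

Conversely, given such a $v$, a maximal null subspace with projection $U_A$ contains $\operatorname{Ann}U_A$. Modulo this annihilator it is the graph of an arbitrary skew form on $U_A$. Since $U_A$ has rank two, this contributes one free parameter. Hence $(\mathfrak X,N_0)\cong(X,[v_0])\times(\mathbb C,0)$. ∎

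**Example 5.8.** For $j\ge1$, the quadrics

$$
x_i^2=x_0x_{i+1}\quad(1\le i<j),\qquad x_j^2=0
$$

cut out $\operatorname{Spec}\mathbb R[\varepsilon]/(\varepsilon^{2^j})$ in $\mathbb P^j$, where $\varepsilon=x_1/x_0$. Theorems 5.7 and 3.1 then give a Ricci-flat metric in dimension $4j+4$ and a first-order deformation of a null structure that extends to order $2^j-1$ but not to order $2^j$.

## 6 Summary and conclusions

The local deformation theory of half-integrable para-Hermitian structures is governed by the spaces $Y_x$. In four dimensions, the algebraic speciality found in [1] is the first of at most four successive conditions, and the multiplicity of the principal spinor gives the exact order of obstruction.

When the dimension is free there is no comparable restriction. The spaces that occur are all real projective schemes in split signature, and exactly those without real points in Riemannian and Lorentz signature. In the language of double field theory, the half-integrable polarizations of a fixed split metric can have any prescribed projective scheme as their space of values at a point.

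Our results are local and concern analytic metrics. The dimension in Theorem 5.1 depends on $X$, and we have not tried to minimize it. We have not determined which schemes occur in a given dimension above four. Nor have we determined which occur for Einstein metrics of Riemannian or Lorentz signature, since the proof of Theorem 5.7 relies on a maximal null space of parallel vector fields.

## Appendix A. Clifford modules

Let $(V,q)$ have signature $(8j,0)$ or $(4j,4j)$. By the classification of real Clifford algebras [18, Ch. I, §4], the algebra with relations $v^2=q(v)$ is $\operatorname{End}(S)$ for a real vector space $S$ of dimension $2^{4j}$. In particular, $S\otimes\mathbb C$ is irreducible.

Reversion is the anti-involution that fixes $V$. Like every linear anti-involution of a matrix algebra, it is the adjoint with respect to a non-degenerate form $b$, which is either symmetric or skew. Its fixed space has dimension

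$$
\sum_{i\equiv0,1\ (\mathrm{mod}\ 4)}\binom{8j}{i}=2^{8j-1}+2^{4j-1}=\tfrac12\dim S\,(\dim S+1),
$$

so $b$ is symmetric.

If $q$ is split, take a nonzero real null vector $v$. Then $\gamma(v)S$ is a real null subspace of half the dimension, so $b$ is split.

If $q$ is positive definite, average an inner product on $S$ over the finite group generated by an orthonormal basis of $V$. The basis vectors then act as orthogonal involutions, so they are self-adjoint. We may take this inner product as $b$.
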